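# Writing representations over minimal fields in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasby and Howlett rewrite an absolutely irreducible representation of degree $d$ over a finite field $E$ over its minimal field $F$, in expected time $O([E:F]\,d^3)$. Their algorithm and its successors are at least cubic in $d$, and they need a supply of random elements of the enveloping algebra. We give a Las Vegas algorithm that uses only the $n$ generating matrices and takes an expected $\tilde O(nd^\omega+\log|E|)$ field operations, where $d^\omega$ is the cost of matrix multiplication. It also handles every completely reducible representation, in $\tilde O(nd^\omega+d^2\log|E|)$ operations. The main step constructs, from generators of an arbitrary matrix algebra, an element with as many distinct eigenvalues as possible. It also yields an $\tilde O(nd^\omega)$ isomorphism algorithm for semisimple modules over any perfect field.

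## 1. Introduction

Let $E$ be a finite field and let $A_1,\dots,A_n\in M_d(E)$, for instance the images of the generators of a group under a representation. We want the smallest subfield $F\subseteq E$ for which some $P\in GL_d(E)$ satisfies $P^{-1}A_iP\in M_d(F)$ for all $i$. We also want such a $P$.

As in [GH], an arithmetic operation or an application of a field automorphism costs one *field operation*. So does drawing a random scalar. Fix a bilinear algorithm that multiplies $d\times d$ matrices in $O(d^\omega)$ operations, with $2<\omega\le3$. One may take $\omega=2.372$ [ADV]. The notation $\tilde O$ hides factors polynomial in $\log d$ and, where $E$ is involved, in $\log\log|E|$.

### Previous results

* Glasby and Howlett [GH] solve the problem for absolutely irreducible representations. Their expected time is $O([E:F]\,d^3)$ when $|F|$ and $n$ are bounded.
* Glasby, Leedham-Green and O'Brien [GLO] remove the factor $[E:F]$. For absolutely irreducible groups and a given subfield $F$ they obtain $O(nd^3+d^2\log|F|)$ operations. They also solve the problem modulo scalars within this bound when the derived group is absolutely irreducible. This is the best previous bound known to me.
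* Carlson, Neunhöffer and Roney-Dougal [CNR] treat irreducible groups in the subfield and semilinear classes more generally. Their bounds are also at least cubic in $d$.

These algorithms follow the Holt–Rees MeatAxe [HR] in drawing random elements from the algebra generated by the $A_i$. The analysis of the MeatAxe assumes that these elements are uniformly distributed. Their production is left to heuristics or charged separately.

Eberly and Giesbrecht [EG1, EG2] give fast algorithms for decomposing semisimple algebras, again given random elements or a basis of the algebra. Without such assumptions, module isomorphism is solvable in polynomial time [CIK, BL], by linear algebra in spaces of dimension up to $d^2$.

### New results

**Theorem 1.** *There is a Las Vegas algorithm which, given $A_1,\dots,A_n\in M_d(E)$ acting completely reducibly on $E^d$, finds the minimal field $F$, a matrix $P\in GL_d(E)$, and the matrices $P^{-1}A_iP\in M_d(F)$. Its expected number of field operations is*
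$$\tilde O\big(nd^{\omega}+d^2\log|E|\big).$$
*If the action is absolutely irreducible, the expected number is*
$$\tilde O\big(nd^{\omega}+\log|E|\big).$$
*The algorithm needs no random group or algebra elements as input, and there is no restriction on $|F|$ or $[E:F]$.*

Thus the exponent of $d$ falls from $3$ to $\omega$, and the random-element assumption disappears. Absolute irreducibility is weakened to complete reducibility, which covers all irreducible representations and all representations of finite groups in coprime characteristic. For fixed $E$ the total cost is, up to logarithms, that of conjugating the generators by a known matrix. I do not treat the problem modulo scalars.

Call a module *absolutely semisimple* if it is semisimple after extending scalars to the algebraic closure. Over a perfect field this is the same as semisimple.

**Theorem 2.** *Let $K$ be any field. Given two absolutely semisimple modules of dimension $d$, each specified by $n$ matrices over $K$, a Las Vegas algorithm finds an isomorphism or proves that none exists. It uses an expected $\tilde O(nd^\omega)$ field operations.*

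Let $\mathcal A\subseteq M_d(K)$ be the unital algebra generated by $A_1,\dots,A_n$, and put $\bar{\mathcal A}=\mathcal A\otimes\bar K$. Let $S_1,\dots,S_h$ be the simple $\bar{\mathcal A}$-modules up to isomorphism. Adapting terminology of Eberly (see [EG2]), call $X\in\mathcal A$ a *splitting element* if it has no repeated eigenvalue on $S_1\oplus\dots\oplus S_h$. Put
$$c=\lfloor\log_2d^2\rfloor,\qquad m=2c+1 .$$

**Theorem 3.** *Suppose $|K|\ge32m^2d^2$. Given arbitrary $A_1,\dots,A_n\in M_d(K)$, one can compute in $\tilde O(nd^\omega)$ field operations an element of $\mathcal A$ that is a splitting element with probability at least $3/4$.*

Section 3 adds $O(\log^3d)$ generators so that words of length $O(\log d)$ span $\mathcal A$. Section 4 uses them to double the number of distinct eigenvalues of an element repeatedly. Section 5 turns a splitting element into an averaging operator onto the endomorphism ring. Section 6 carries out the descent.

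## 2. Standard tools

We use the following known results.

**Matrices.** Inverses, kernels, images, and the Frobenius normal form with a transforming matrix can be computed in $\tilde O(d^\omega)$ operations over any field [BCS, Ch. 16], [St]. Consequently so can minimal and characteristic polynomials, and the value $g(X)$ of a polynomial of degree at most $d$ at a matrix $X$ (cf. [Gi]).

**Polynomials** [GG, Chs. 8–11, 14]. In degree $e$, multiplication, division, extended gcd, simultaneous reduction and Chinese remaindering cost $\tilde O(e)$ operations. Over $\mathbb F_q$, factoring costs an expected $\tilde O(e^2\log q)$ operations, and finding the roots in $\mathbb F_q$ costs an expected $\tilde O(e\log q)$.

**The Schwartz–Zippel lemma.** A nonzero polynomial of degree at most $\delta$ over $\bar K$ vanishes with probability at most $\delta/|\Omega|$ when its variables are chosen independently and uniformly from a finite set $\Omega\subseteq K$.

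In Sections 3 and 4 we assume $d\ge2$, since $d=1$ is trivial. We fix $\Omega\subseteq K$ with $|\Omega|\ge32m^2d^2$, and random coefficients are drawn independently and uniformly from $\Omega$.

Each $S_i$ is a composition factor of $\bar K^d$, so $\sum\dim S_i\le d$. By Wedderburn's theorem,
$$\bar{\mathcal A}\longrightarrow\prod_i\operatorname{End}_{\bar K}(S_i)\quad\text{is surjective.}\tag{1}$$
For a subspace $U$ of an algebra, $U^j$ denotes the span of all products of $j$ elements of $U$.

## 3. Generating sets of logarithmic length

The first lemma is a form of *rank concentration*, an idea due to Agrawal, Saha and Saxena [ASS]. It was developed, and applied recursively, by Forbes, Saptharishi and Shpilka [FSS]. We give a direct proof of the form we need.

**Lemma 4.** *Let $b_1,\dots,b_s$ span a $K$-space $U$. Let $\Phi$ be a multilinear map of $r$ arguments from $U$ whose values span a space $H$ with $\dim H<2^{\ell+1}$, where $\ell\ge-1$ is an integer. Put $y_i=\sum_j\xi_{ij}b_j$, with independent indeterminates $\xi_{ij}$.*

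*Then $H\otimes K(\xi)$ is spanned by the vectors obtained from $\Phi(y_1,\dots,y_r)$ by replacing at most $\ell$ of the arguments by elements of $\{b_1,\dots,b_s\}$.*

*Proof.* We use induction on $r$, for all fields at once. If $\ell=-1$ then $H=0$. If $\ell\ge0$ and $r=0$ the claim is trivial.

Otherwise extend scalars to $K(\xi_{11},\dots,\xi_{1s})$. Let $H_0$ be the span of the values of $\Phi(y_1,\cdot,\dots,\cdot)$, and let $H_j$ be that of $\Phi(b_j,\cdot,\dots,\cdot)$. Then $H=\sum_{j\ge1}H_j$. Specializing $y_1$ to $b_j$ cannot increase rank, so $\dim H_j\le\dim H_0$. Hence
$$\dim\,(H_j+H_0)/H_0\le\min(\dim H_0,\ \dim H-\dim H_0)\le\tfrac12\dim H<2^{\ell}.$$
Apply the induction hypothesis to $\Phi(y_1,\cdot,\dots,\cdot)$ with parameter $\ell$. This gives vectors of the required form spanning $H_0$. Then apply it to each $\Phi(b_j,\cdot,\dots,\cdot)$ modulo $H_0$, with parameter $\ell-1$. This gives vectors of the required form spanning $H/H_0$. ∎

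**Proposition 5.** *In $\tilde O(nd^2+d^\omega)$ operations one can compute a set $\Sigma\subseteq\mathcal A$ of size $n+O(\log^3d)$, containing $I$, whose span $U$ satisfies $U^m=\mathcal A$ except with probability at most $2m^2d^2/|\Omega|$.*

*Proof.* Start with $\Sigma_0=\{I,A_1,\dots,A_n\}$. Given $\Sigma_j$, take random linear combinations $y_1,\dots,y_{2m}$ of its elements and put
$$\Sigma_{j+1}=\Sigma_j\cup\{y_ay_{a+1}\cdots y_b:1\le a\le b\le2m\}.$$
Return $\Sigma=\Sigma_{c+1}$. Each step adds $O(m^2)$ matrices using $O(m^2)$ matrix multiplications, which gives the stated size and cost.

Let $U_j$ be the span of $\Sigma_j$. Apply Lemma 4 to the product of $2m$ elements of $U_j$. Here $H=U_j^{2m}$ has dimension at most $d^2<2^{c+1}$, so we may take $\ell=c$.

Choose a basis of $H\otimes K(\xi)$ among the vectors the lemma provides. Its determinant relative to a basis of $H$ is a nonzero polynomial of degree at most $2md^2$. So, except with probability at most $2md^2/|\Omega|$, these vectors still span $H$ after the random substitution.

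Each of them is a product of at most $c$ elements of $\Sigma_j$ and at most $c+1$ products $y_a\cdots y_b$. Since $I\in U_{j+1}$, it follows that
$$U_j^{2m}\subseteq U_{j+1}^{m}.$$
If this holds in all $c+1\le m$ steps, then $U_0^{2^{c+1}m}\subseteq U^m$. The chain $U_0\subseteq U_0^2\subseteq\cdots$ increases strictly until it reaches $\mathcal A$, and $2^{c+1}>d^2$. Therefore $U^m=\mathcal A$. ∎

## 4. Splitting elements

Write $\nu(Z)$ for the number of distinct eigenvalues of a matrix $Z$ in an algebraic closure of its field of entries.

**Lemma 6.** *Let $Z(\xi)$ be an $N\times N$ matrix whose entries are polynomials over $\bar K$ of degree at most $\delta$, where $\delta\ge1$. Let $\nu^*$ be its number of distinct eigenvalues as a matrix over $\bar K(\xi)$. Every specialization of $\xi$ in $\bar K$ gives at most $\nu^*$ distinct eigenvalues. Equality holds outside the zero set of a nonzero polynomial of degree at most $\delta N^2$.*

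*Proof.* Let $F_a\in\bar K[\xi][x]$ be the distinct monic irreducible factors of the characteristic polynomial, and put $N_a=\deg_xF_a$. Write $F_a(x)=G_a(x^{q_a})$, where $G_a$ is separable and $q_a$ is $1$ or a power of the characteristic. Then $\nu^*=\sum_a\deg G_a$. No specialization has more roots than this. Equality holds wherever the nonzero polynomial
$$D=\prod_a\operatorname{disc}(G_a)\prod_{a<b}\operatorname{Res}(F_a,F_b)$$
does not vanish.

Give $x$ weight $\delta$ and each $\xi$-variable weight $1$. The characteristic polynomial has weighted degree $\delta N$, and $F_a$ has weighted degree at least $\delta N_a$. Since weighted degrees add, $F_a$ has weighted degree exactly $\delta N_a$. So its coefficient of $x^{N_a-j}$ has degree at most $\delta j$.

The weighted homogeneity of discriminants and resultants now gives $\deg\operatorname{disc}(G_a)\le\delta N_a^2$ and $\deg\operatorname{Res}(F_a,F_b)\le\delta N_aN_b$. Hence $\deg D\le\delta N^2$. ∎

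A *cone* is a set closed under multiplication by all scalars, including $0$.

**Lemma 7.** *Let $\mathcal C$ be a cone spanning $M_N(\bar K)$, and let $Z\in M_N(\bar K)$ satisfy $\nu(Z)<N$. Then $\nu(Z+Y+Y')>\nu(Z)$ for some $Y,Y'\in\mathcal C$.*

*Proof.* Subtract a scalar from $Z$ and change basis. We may then assume that $Z$ is upper triangular, and that the eigenvalue $0$ has multiplicity $r\ge2$ and occupies the first $r$ diagonal positions.

Let $\mathbf T$ be a matrix of indeterminates. By Hensel's lemma, the characteristic polynomial of $Z+\mathbf T$ factors uniquely over $\bar K[[\mathbf T]]$ as $\prod_\lambda g_\lambda$. Here $\lambda$ runs over the distinct eigenvalues of $Z$, and $g_\lambda$ is monic and reduces to a power of $x-\lambda$ at $\mathbf T=0$. Write $g_0=x^r-e_1x^{r-1}+e_2x^{r-2}-\cdots$ and define the power series
$$\Delta=\begin{cases}e_1&\text{if }r=0\text{ in }K,\\ r^2e_2-\binom r2e_1^2&\text{otherwise.}\end{cases}$$
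This expression in the coefficients vanishes on every polynomial of the form $(x-\beta)^r$.

Substitute $\mathbf T=\operatorname{diag}(a,b,0,\dots,0)$, with $a,b$ indeterminates. By uniqueness of the factorization, $g_0$ becomes $(x-a)(x-b)x^{r-2}$. In the first case $\Delta$ becomes $a+b$. In the second it becomes a quadratic form in which $ab$ has coefficient $r^2-r(r-1)=r\ne0$. So $\Delta$ has a nonzero homogeneous component $\Delta_j$ of degree $j=1$ or $j=2$.

A nonzero linear form cannot vanish on $\mathcal C$. A nonzero quadratic form cannot vanish on $\mathcal C+\mathcal C$, because it is determined by its values on a basis and on the pairwise sums of that basis. So there is $Y_0\in\mathcal C+\mathcal C$ with $\Delta_j(Y_0)\ne0$. Then $\Delta(\varepsilon Y_0)\neq0$ in $\bar K[[\varepsilon]]$.

After the substitution $\mathbf T=\varepsilon Y_0$, the polynomial $g_0$ therefore has at least two distinct roots. Different $g_\lambda$ have no common root, because their resultant is a unit. Thus $\nu(Z+\varepsilon Y_0)>\nu(Z)$ over $\bar K(\varepsilon)$. By Lemma 6 the same holds for some $\varepsilon\in\bar K$, and $\varepsilon Y_0\in\mathcal C+\mathcal C$. ∎

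Lemma 7 gains one eigenvalue at a time. To gain many at once, we replace random scalar coefficients by random polynomials in the current element $X$. This produces an independent perturbation for each eigenvalue of $X$, at essentially the price of one.

Suppose $\Sigma$ satisfies $U^m=\mathcal A$, and let $X\in\mathcal A$. Choose random polynomials $g_{j,b}$ and $g'_{j,b}$ of degree less than $d$, for $1\le j\le m$ and $b\in\Sigma$. Put $L_0=R_0=I$ and
$$L_j=\sum_{b\in\Sigma}b\,L_{j-1}\,g_{j,b}(X),\qquad R_j=\sum_{b\in\Sigma}g'_{j,b}(X)\,R_{j-1}\,b .$$
Construct an independent copy $L'_m,R'_m$ in the same way, and set
$$X^+=X+L_mR_m+L'_mR'_m\in\mathcal A.\tag{2}$$
This takes $O(m|\Sigma|)$ matrix products and polynomial evaluations, hence $\tilde O(nd^\omega)$ operations.

**Lemma 8 (doubling).** *Except with probability at most $2md^2/|\Omega|$,*
$$\nu(X^+|S_i)\ge\min\{2\nu(X|S_i),\ \dim S_i\}\qquad\text{for all }i.$$

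*Proof.* The entries of $X^+$ have degree at most $2m$ in the coefficients of the random polynomials. We have $\sum(\dim S_i)^2\le d^2$. By Lemma 6 and Schwartz–Zippel, it therefore suffices to show that for each fixed $S=S_i$, some choice of coefficients in $\bar K$ achieves the bound.

Let $\pi_\lambda$ be the projections onto the generalized eigenspaces of $X$ on $\bar K^d$. They are orthogonal idempotents, and are polynomials in $X$ of degree less than $d$. So we may choose $g_{j,b}(X)=\sum_\lambda\xi_{jb\lambda}\pi_\lambda$ with arbitrary scalars $\xi_{jb\lambda}$, and similarly for $g'_{j,b}$. Put $u_{j\lambda}=\sum_b\xi_{jb\lambda}b$, and define $u'_{j\lambda}$ likewise. Induction on $j$ gives
$$L_m=\sum_\lambda u_{m\lambda}\cdots u_{1\lambda}\,\pi_\lambda,\qquad R_m=\sum_\lambda\pi_\lambda\,u'_{1\lambda}\cdots u'_{m\lambda}.$$
Consequently $X^+$ can take any value
$$X+\sum_\lambda(Y_\lambda+Y'_\lambda),\qquad Y_\lambda,Y'_\lambda\in\mathcal C_\lambda,$$
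where
$$\mathcal C_\lambda=\{u_m\cdots u_1\,\pi_\lambda\,u'_1\cdots u'_m:\ u_j,u'_j\in U\otimes\bar K\}.$$

Since $U^m=\mathcal A$, the cone $\mathcal C_\lambda$ spans the ideal $\bar{\mathcal A}\pi_\lambda\bar{\mathcal A}$. If $\lambda$ is an eigenvalue of $X|S$, then $\pi_\lambda$ is nonzero on $S$. By (1) and the simplicity of $\operatorname{End}_{\bar K}(S)$, the image of $\mathcal C_\lambda$ then spans $\operatorname{End}_{\bar K}(S)$.

There are $\nu(X|S)$ such cones. Starting from $X|S$, apply Lemma 7 with each of them in turn, stopping if $\dim S$ distinct eigenvalues are reached. Set all unused $Y_\lambda,Y'_\lambda$ to zero. Each application gains at least one eigenvalue, so the bound is achieved. ∎

Call $(X,Y)\in\mathcal A\times\mathcal A$ a *good pair* if $X$ is a splitting element and, on every $S_i$, the matrix of $Y$ in an eigenbasis of $X$ has no zero entry. The next result contains Theorem 3.

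**Proposition 9.** *In $\tilde O(nd^\omega)$ operations one can compute a pair of elements of $\mathcal A$ that is good with probability at least $3/4$.*

*Proof.* Compute $\Sigma$ by Proposition 5. Starting from $0$, apply (2) $\lceil\log_2d\rceil$ times and call the result $X_0$. Except with probability at most $4m^2d^2/|\Omega|$, we have $U^m=\mathcal A$ and $X_0$ has no repeated eigenvalue on any single $S_i$. Assume this. It remains to separate eigenvalues shared by different $S_i$, and to find $Y$.

Let $Q(\xi)$ be a product of $m$ linear combinations of $\Sigma$ with independent indeterminate coefficients. Its values over $\bar K$ form a cone spanning $\bar{\mathcal A}$. Therefore:

> $(*)$ If $\varphi$ is a nonzero linear form on $\bar{\mathcal A}$, then $\varphi(Q(\xi))$ is a nonzero polynomial of degree $m$.

For an eigenvalue $\lambda$ of $X_0|S_i$, let $\varphi_{i\lambda}(a)$ be the $(\lambda,\lambda)$ entry of $a|S_i$ in an eigenbasis of $X_0$. By (1), these linear forms are pairwise distinct. By $(*)$, some value $Q_0$ of $Q$ makes all the $\varphi_{i\lambda}(Q_0)$ distinct.

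By Hensel's lemma, the eigenvalues of $X_0+\varepsilon Q_0$ on $S_i$ are power series $\lambda+\varepsilon\varphi_{i\lambda}(Q_0)+O(\varepsilon^2)$. These are distinct for all pairs $(i,\lambda)$. Hence some specialization of $X_0+Q(\xi)$ has no repeated eigenvalue on $\bigoplus S_i$. By Lemma 6, a random specialization $X$ is a splitting element except with probability at most $md^2/|\Omega|$.

Finally, let $Y$ be a fresh random value of $Q$. At most $d^2$ entries must be nonzero, and each is a nonzero linear form on $\bar{\mathcal A}$ by (1). By $(*)$, this fails with probability at most $md^2/|\Omega|$. The total failure probability is at most $6m^2d^2/|\Omega|<1/4$. ∎

## 5. Endomorphisms and isomorphisms

Let $f\in K[x]$ be monic and separable of degree $e$, and put
$$R=K[x]/(f),\qquad T=K[x,y]/(f(x),f(y)).$$
An element $s\in T$ is determined by its values $s(\lambda,\mu)$ at pairs of roots of $f$. Ring operations in $T$ cost $\tilde O(e^2)$. Since $T$ is a product of fields, there is a unique $s^\dagger\in T$ whose value is $1/s(\lambda,\mu)$ where $s(\lambda,\mu)\ne0$, and $0$ elsewhere.

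The following lemma is an instance of the directed evaluation of van der Hoeven and Lecerf [HL].

**Lemma 10.** *The element $s^\dagger$ can be computed in $\tilde O(e^2)$ operations.*

*Proof.* First let $s\in L[y]/(f)$ for a field $L\supseteq K$. An extended gcd of $s^2$ and $f$ gives $u$ with $us^2=s$, and then $s^\dagger=u^2s$. This takes $\tilde O(e)$ ring operations, zero tests and inversions in $L$.

Run the same algorithm with coefficients in $K[x]/(g)$, where initially $g=f$. Maintain a current factor $g^*$ of $g$, starting at $g$. To test a coefficient $a$ for zero, split $g^*$ into $\gcd(a,g^*)$ and its cofactor. The coefficient $a$ is zero modulo the first and a unit modulo the second. Continue with a factor of larger degree as $g^*$, and set the other aside if it is nonconstant. Perform inversions modulo $g^*$.

The run costs $\tilde O(e\deg g)$, and its answer is correct modulo the final $g^*$. Repeat the procedure for each factor set aside. Each has degree at most $\frac12\deg g$, so the recursion has $O(\log 2e)$ levels. The moduli on one level are pairwise coprime divisors of $f$. Thus each level costs $\tilde O(e^2)$, including the reduction of the input. Chinese remaindering combines the answers. ∎

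**Proposition 11.** *Suppose that $W=K^d$ is an absolutely semisimple $\mathcal A$-module and that $(X,Y)$ is a good pair. There is a surjective $K$-linear map*
$$\Theta:K^D\to\operatorname{End}_{\mathcal A}(W),\qquad D\le d^2,$$
*that can be constructed from $X,Y$ and evaluated in $\tilde O(d^\omega)$ operations.*

*Proof.* Write $W\otimes\bar K=\bigoplus_iS_i\otimes H_i$, where the $H_i$ are multiplicity spaces. Let $(v_\lambda)_{\lambda\in\Lambda_i}$ be an eigenbasis of $X$ on $S_i$, indexed by the eigenvalues. The sets $\Lambda_i$ are disjoint. So $X$ is diagonalizable, with eigenspaces $W_\lambda=v_\lambda\otimes H_i$.

Consider the block $Y_{\lambda\mu}:W_\mu\to W_\lambda$ of $Y$. It is zero unless $\lambda$ and $\mu$ lie in the same $\Lambda_i$. In that case
$$Y_{\lambda\mu}(v_\mu\otimes w)=y_{\lambda\mu}\,v_\lambda\otimes w,\qquad y_{\lambda\mu}\ne0.\tag{3}$$

*Reduction to one multiplicity.* Let $f_r=\prod_{\dim W_\lambda=r}(x-\lambda)$. This is a quotient of consecutive invariant factors of $X$, so it lies in $K[x]$. The space $W^{(r)}=\ker f_r(X)$ becomes, over $\bar K$, the sum of the $S_i\otimes H_i$ with $\dim H_i=r$. Hence it is a submodule, and
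$$\operatorname{End}_{\mathcal A}(W)=\bigoplus_r\operatorname{End}_{\mathcal A}(W^{(r)}).$$
The Frobenius form of $X$ and the Chinese remainder theorem give, in $\tilde O(d^\omega)$ operations, a basis that identifies every $W^{(r)}$ with $(K[x]/(f_r))^r$, with $X$ acting as $x$.

We treat these summands separately. So assume $W=R^r$, where $R$ and $T$ are as above with $f=f_r$, and $d=re$.

*Bivariate form of $Y$.* Let $\operatorname{Tr}_y:T\to R$ be the trace, so that $(\operatorname{Tr}_ya)(\lambda)=\sum_\mu a(\lambda,\mu)$. To $a=\sum a_{ij}x^iy^j\in T$ associate the operator
$$z\mapsto\operatorname{Tr}_y\big(a(x,y)z(y)\big)$$
on $R$. In the coordinates $z\mapsto(z(\lambda))_\lambda$, this operator has matrix $(a(\lambda,\mu))$. So we obtain a linear bijection $T\to\operatorname{End}_K(R)$.

In the monomial basis the same operator has matrix $(a_{ij})G$, where $G=(\operatorname{Tr}_{R/K}x^{i+j})_{0\le i,j<e}$ is invertible. Multiplying the $r^2$ blocks of $Y$ by $G^{-1}$ therefore gives a matrix $\hat Y(x,y)\in M_r(T)$ with
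$$\hat Y(\lambda,\mu)=Y_{\lambda\mu}.$$
This costs $\tilde O(r^2e^\omega)$.

*Averaging.* By (3), $\hat Y(x,y)\hat Y(y,x)=s\,I_r$ for some $s\in T$. The value $s(\lambda,\mu)$ is $y_{\lambda\mu}y_{\mu\lambda}\neq 0$ if $\lambda,\mu$ lie in the same $\Lambda_i$, and is $0$ otherwise. For $Z\in M_r(R)\cong K^{r^2e}$ define
$$\Theta(Z)=\operatorname{Tr}_y\Big(s^\dagger\,\hat Y(x,y)\,Z(y)\,\hat Y(y,x)\Big)\in M_r(R)\subseteq\operatorname{End}_K(W),$$
where $\operatorname{Tr}_y$ is applied entrywise. By Lemma 10 this costs $\tilde O(r^\omega e^2)$. Both this cost and the previous one are $\tilde O((re)^\omega)$.

For $\lambda\in\Lambda_i$ we have
$$\Theta(Z)(\lambda)=\sum_{\mu\in\Lambda_i}Y_{\lambda\mu}\,Z(\mu)\,Y_{\lambda\mu}^{-1}.$$
Identify each $W_\mu$ with $H_i$ through $v_\mu$. By (3), $\Theta(Z)$ then acts on $S_i\otimes H_i$ as $1\otimes\sum_{\mu\in\Lambda_i}Z(\mu)$.

After extending scalars, the $Z(\mu)$ can be chosen arbitrarily and independently. So the image of $\Theta\otimes\bar K$ is exactly
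$$\bigoplus_i1\otimes\operatorname{End}(H_i)=\operatorname{End}_{\mathcal A}(W)\otimes\bar K .$$
Hence the image of $\Theta$ is $\operatorname{End}_{\mathcal A}(W)$. ∎

If the pair is not good, we run the same computation within the same time bound, and abandon it if a step is undefined. Every homomorphism used below is first checked against the generators, at cost $O(nd^\omega)$. An attempt that fails this check is discarded.

### Proof of Theorem 2

Let the modules $V$ and $V'$ be given by $(A_i)$ and $(A'_i)$. Put $W=V\oplus V'$, and let $\mathcal A$ be generated by the matrices $\operatorname{diag}(A_i,A'_i)$. We choose $\Omega$ for dimension $2d$.

Every $X\in\bar{\mathcal A}$ is given by the same noncommutative polynomial on both summands. So if the characteristic polynomials of $X$ on $V$ and $V'$ differ, then $V\not\cong V'$.

Conversely, suppose $X$ is a splitting element and the two polynomials agree. Then each $S_i$ has the same multiplicity in $V\otimes\bar K$ and $V'\otimes\bar K$. So $V\cong V'$ by the Noether–Deuring theorem. Thus a good pair certifies non-isomorphism whenever it holds.

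**Infinite $K$.** Compute $(X,Y)$ by Proposition 9 and compare the characteristic polynomials. If they agree, evaluate $\Theta$ at a random point of $\Omega^D$ and take the block $V\to V'$. Return it if it is an isomorphism, and otherwise start again.

For a good pair this block ranges over all of $\operatorname{Hom}_{\mathcal A}(V,V')$ as the point ranges over $K^D$. If $V\cong V'$, its determinant is therefore a nonzero polynomial of degree $d$. So each attempt succeeds with probability at least $1/2$.

**Finite $K$.** Let $K'=K$ if $K$ is large enough to contain $\Omega$. Otherwise construct a large enough extension $K'$ of degree $O(\log d)$. Its construction, and each operation in it, cost $\tilde O(1)$.

In one *round* we compute $(X,Y)$ over $K'$, and stop if the characteristic polynomials differ. Otherwise we evaluate $\Theta$ at a uniformly random point, and apply a fixed $K$-linear surjection $K'\to K$ to every entry.

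The endomorphism ring over $K'$ is $\operatorname{End}_{\mathcal A}(W)\otimes K'$. So, for a good pair, the result is uniformly distributed in $\operatorname{End}_{\mathcal A}(W)$. Its off-diagonal blocks are independent uniform homomorphisms $\phi:V\to V'$ and $\psi:V'\to V$.

Compute the Fitting decompositions
$$V=\ker(\psi\phi)^d\oplus\operatorname{im}(\psi\phi)^d,\qquad V'=\ker(\phi\psi)^d\oplus\operatorname{im}(\phi\psi)^d .$$
The maps $\phi$ and $\psi$ send the two images injectively into each other, so $\phi$ is an isomorphism between them. By the Krull–Schmidt theorem, $V\cong V'$ if and only if the two kernels are isomorphic. Record this partial isomorphism and run the next round on the kernels. When the kernels are zero, the recorded maps together form an isomorphism.

Let $d_j$ be the dimension remaining at round $j$, with $d_j=0$ after termination. If the current modules are not isomorphic, the round terminates with probability at least $3/4$.

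Suppose they are isomorphic. The endomorphism ring of each isotypic component is a full matrix algebra over a finite field. In such an algebra the proportion of units is at least $\prod_{i\ge1}(1-2^{-i})>1/4$. So, given a good pair, $\psi\phi$ is invertible on any given isotypic component with probability more than $1/16$, and that component is then removed.

In both cases $\mathbb E[d_{j+1}]\le\frac{31}{32}\,\mathbb E[d_j]$. Round $j$ costs $\tilde O(nd^{\omega-1}d_j)$, including changes of basis. The expected total is $\tilde O(nd^\omega)$. ∎

## 6. Descent to the minimal field

Let $F\subseteq E$ be finite fields, let $t=[E:F]$, and let $\alpha$ generate $\operatorname{Gal}(E/F)$. It acts on matrix entries and on polynomial coefficients. Traces and norms for $\alpha$ can be computed by repeated doubling in $O(\log 2t)$ steps. In particular, we can sample uniformly from $F$ by taking traces of random elements of $E$.

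Glasby and Howlett solve a norm equation in $E$. Without absolute irreducibility we need one in a quotient of $E[x]$.

**Lemma 12.** *Let $f\in F[x]$ have degree $r\ge1$, and let $a$ be a unit of $F[x]/(f)$. In an expected $\tilde O(r^2\log|E|)$ operations one can find a unit $z\in E[x]/(f)$ with*
$$N(z):=z\,z^\alpha\cdots z^{\alpha^{t-1}}=a.$$

*Proof.* First let $f$ be irreducible over $F$, and put $L=F[x]/(f)$. The ring $E[x]/(f)=E\otimes_FL$ is a product of at most $t$ finite fields, each containing $E$ and $L$. The map $N$ is its algebra norm over $L$. It is surjective on units, because norms between finite fields are surjective.

A uniformly random element $z_0$ is a unit with probability at least $1-t/|E|\ge1/2$. Conditional on this, $a/N(z_0)$ is uniform in $L^\times$, so it is a $t$-th power with probability at least $1/t$. One exponentiation in $L$ tests this, at cost $\tilde O(r^2\log|F|)$.

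After an expected $O(t)$ trials the test succeeds. We then find $b\in L$ with $b^t=a/N(z_0)$ by root finding, in $\tilde O(t\log|L|)$ operations in $L$. The element $z=bz_0$ has norm $a$. The total cost is $\tilde O(tr^2\log|F|)=\tilde O(r^2\log|E|)$.

For general $f$, factor $f$ over $F$, solve modulo each irreducible factor, and combine the solutions by Chinese remaindering. This gives a unit $z$ for which $w=a/N(z)-1$ is a nilpotent element of $F[x]/(f)$.

Find $\gamma\in E$ of trace $1$ by rescaling a random element of nonzero trace. Since $w^\alpha=w$,
$$N(1+\gamma w)\equiv1+w\pmod{w^2}.$$
So replacing $z$ by $z(1+\gamma w)$ replaces $w$ by a multiple of $w^2$. After $\lceil\log_2r\rceil$ such steps, $w=0$. ∎

**Proposition 13.** *Let $A_1,\dots,A_n\in M_d(E)$ be arbitrary. Suppose we are given $C\in GL_d(E)$ with $A_iC=CA_i^\alpha$ for all $i$. Let $r$ be the degree of the minimal polynomial of $B=CC^\alpha\cdots C^{\alpha^{t-1}}$. In an expected $\tilde O(d^\omega+r^2\log|E|)$ operations one can find $P\in GL_d(E)$ with $P^{-1}A_iP\in M_d(F)$ for all $i$.*

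*Proof.* Put $C_0=I$ and $C_j=CC^\alpha\cdots C^{\alpha^{j-1}}$. The identity $C_{i+j}=C_iC_j^{\alpha^i}$ computes $B=C_t$ in $\tilde O(d^\omega)$ operations.

*Normalizing $C$.* The semilinear map $\theta(v)=Cv^\alpha$ commutes with every $A_i$, and $\theta^t=B$. So $B$ commutes with $\theta$ and with every $A_i$. Hence
$$\theta\,g(B)=g^\alpha(B)\,\theta\qquad\text{for all }g\in E[x].\tag{4}$$
By (4), the minimal polynomial $f$ of $B$ over $E$ satisfies $f^\alpha(B)=0$. Thus $f\in F[x]$. Also $f(0)\ne0$, because $B$ is invertible.

Use Lemma 12 to find $z\in E[x]/(f)$ with $N(z)=x^{-1}$. By (4),
$$(z(B)\theta)^t=N(z)(B)\,\theta^t=I.$$
Replace $C$ by $z(B)C$. The equations $A_iC=CA_i^\alpha$ still hold, and now $C_t=I$.

*Hilbert's Theorem 90.* We finish as in [GH], but evaluate their sum by doubling. Since $C_t=I$, the matrix form of Hilbert's Theorem 90 [GH, Proposition 1.3] gives $C=P_0(P_0^\alpha)^{-1}$ for some $P_0\in GL_d(E)$.

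For $M\in M_d(E)$ put $M_j=\sum_{i=0}^{j-1}C_iM^{\alpha^i}$. Then
$$M_t=P_0\operatorname{Tr}_{E/F}(P_0^{-1}M),$$
with the trace taken entrywise. For uniformly random $M$ the second factor is uniform in $M_d(F)$. So $M_t$ is invertible with probability more than $1/4$. The identity $M_{i+j}=M_i+C_iM_j^{\alpha^i}$ computes $M_t$ in $\tilde O(d^\omega)$ operations.

Repeat until $P=M_t$ is invertible. Then $CP^\alpha=P$, and
$$(P^{-1}A_iP)^\alpha=P^{-1}CA_i^\alpha C^{-1}P=P^{-1}A_iP .$$
So $P^{-1}A_iP\in M_d(F)$. ∎

### Proof of Theorem 1

Let $|E|=p^k$ with $p$ prime. Let $\Gamma$ be the set of $\sigma\in\operatorname{Gal}(E/\mathbb F_p)$ for which the tuples $(A_i^\sigma)$ and $(A_i)$ are simultaneously conjugate. This is a subgroup. Let $F$ be its fixed field.

If $(A_i)$ is conjugate to a tuple over a subfield $F'$, then $\operatorname{Gal}(E/F')\subseteq\Gamma$, so $F\subseteq F'$. By Proposition 13, the tuple is conjugate to one over $F$. Hence $F$ is the minimal field.

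Every twist $(A_i^\sigma)$ is completely reducible and $E$ is perfect, so Theorem 2 decides membership in $\Gamma$. For each prime power $q>1$ dividing $k$, test one automorphism of order $q$. The Galois group is cyclic, so these tests determine $\Gamma$. There are at most $\log_2k$ of them.

One more application of Theorem 2, to a generator $\alpha$ of $\Gamma$, gives $C\in GL_d(E)$ with $A_iC=CA_i^\alpha$. The expected cost so far is $\tilde O(nd^\omega)$.

Proposition 13 now gives $P$ in $\tilde O(d^\omega+r^2\log|E|)$ operations, and conjugating the generators costs $O(nd^\omega)$. Always $r\le d$. In the absolutely irreducible case $B$ is scalar by Schur's lemma, so $r=1$. This gives both bounds. ∎

**Remark.** Complete reducibility is used only to bound the running time of the isomorphism tests. Any answer the algorithm returns is correct, whatever the input. For arbitrary tuples, the same proof reduces the problem to at most $1+\log_2k$ module isomorphism problems, which can be solved in polynomial time [CIK, BL]. I do not know whether the bound of Theorem 1 holds in that generality.
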